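# Riemannian stacks and their diffeological orbit spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyamoto proved that Riemannian metrics on an orbifold stack are the same as Riemannian metrics on its diffeological orbit space. We extend this equivalence to all proper Lie groupoids, regular or not, to all isometric Lie group actions on connected manifolds, and to all regular Riemannian groupoids. On the orbit space we use an intrinsic class of possibly discontinuous metrics, which in the regular case is exactly the class of definite metrics of Kuribayashi, Sakai and Shiobara. We also determine all Lie groupoids for which the equivalence holds with smooth metrics, answering a question of Miyamoto. The main tool also shows that basic forms descend to the quotient for every Lie groupoid and every singular foliation.

## 1. Introduction

### 1.1. Setting

All manifolds are second countable. They are Hausdorff, except possibly for arrow manifolds and manifolds built from them. Proper groupoids are Hausdorff by definition.

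Let $G\rightrightarrows M$ be a Lie groupoid, and let $\pi:M\to X=M/G$ be the projection to its orbit space, which carries the quotient diffeology. Put $A=\ker ds|_M$ and $\rho=dt|_A$. For $x\in M$ with orbit $O_x$, put
$$F_x=T_xO_x=\rho(A_x),\qquad N_x=T_xM/F_x,\qquad N_x^*=F_x^\circ\subset T_x^*M .$$
We call $G$ *regular* if $\dim F_x$ is locally constant.

**Metrics on the stack.** A Riemannian metric $\eta$ on $M$ defines symmetric bilinear forms $\eta^N$ on the spaces $T_xM$ by
$$\eta^N(v,v)=\operatorname{dist}_\eta(v,F_x)^2 .$$
It is a *0-metric* if $s^*\eta^N=t^*\eta^N$. Let $\mathrm{Tr}(G)$ be the set of tensors $\eta^N$ arising from 0-metrics.

A *2-metric* is an $S_3$-invariant Riemannian metric on the manifold $G^{(2)}$ of composable pairs for which the face maps $G^{(2)}\to G$ are Riemannian submersions for some metric on $G$. Inversion is then an isometry, and $s,t$ are Riemannian submersions for a common metric on $M$, which is a 0-metric [HF18, §3]. Let
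$$\mathrm{Met}(G)\subset \mathrm{Tr}(G)$$
be the set of tensors $\eta^N$ arising from 2-metrics. By the definition of del Hoyo and Fernandes [HF19], this is the set of *Riemannian metrics on the stack* presented by $G$.

**Metrics on a diffeological space.** A *rough tensor* on a manifold is a covariant tensor field with no continuity assumed. A rough tensor $g$ on a diffeological space $Y$ assigns to each plot $p:U\to Y$ a rough tensor $g_p$ on $U$, so that $g_{p\circ f}=f^*g_p$ for smooth $f$. It is *smooth* if all the $g_p$ are. In the notation of [KSS, M26], a rough 2-tensor is a function $T_2Y\to\mathbb R$ that is bilinear on each plot.

A family of plots is *generating* if every plot locally factors smoothly through a member of the family. Following [KSS], a *weak Riemannian metric* is a smooth, symmetric, nonnegative 2-tensor. It is *definite* if $g_p$ is a Riemannian metric for all $p$ in some generating family. Let $\mathrm{Def}(Y)$ be the set of definite weak Riemannian metrics.

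A 0-metric $\eta$ *induces* a tensor $g$ on $X$ if $\pi^*g=\eta^N$.

### 1.2. Previous results

Miyamoto [M26] proved the following.

* **(a)** A 0-metric can induce a weak Riemannian metric only if $G$ is regular.
* **(b)** If $G$ is regular and proper, every metric on the stack induces a weak Riemannian metric, and the latter is definite.
* **(c)** If $G$ is étale and proper, every definite metric on $X$ is induced by a metric on the stack.

He obtained the conclusions of (b) and (c) also for étale groupoids whose orbit map is a Q-chart, such as free actions of countable groups. He asked for a uniform description of the groupoids satisfying these conclusions. Shiobara [S26] has since proved descent along Q-charts of elastic spaces. Del Hoyo and de Melo showed that 0-metrics on regular proper groupoids extend to 2-metrics [HM21, Lemma 4.5].

The parallel problem for differential forms asks whether all basic forms descend to the quotient. This is known for:

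* regular foliations [HMS];
* actions whose identity component acts properly [KW];
* proper groupoids [W];
* certain singular foliations, including Riemannian ones [M23];
* locally free actions [L26].

### 1.3. New results

By (a), smooth tensors on $X$ cannot describe the metrics of a non-regular stack. Definiteness asks for generating plots that are local isometries. We ask instead for generating plots that are Riemannian submersions.

**Definition.** Let $p:U\to Y$ be a plot and $u\in U$. Let $V_up\subset T_uU$ be the span of the velocities $c'(0)$ of smooth curves $c$ with $c(0)=u$ and $p\circ c$ constant. A symmetric rough 2-tensor $g$ on $Y$ is a *submersive metric* if, for each $p:U\to Y$ in some generating family, there is a smooth Riemannian metric $k$ on $U$ with
$$g_p(v,v)=\operatorname{dist}_k(v,V_up)^2\qquad(u\in U,\ v\in T_uU).$$
Let $\mathrm{Sub}(Y)$ be the set of submersive metrics.

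This definition uses only the diffeology of $Y$. We have $\mathrm{Def}(Y)\subset\mathrm{Sub}(Y)$. Indeed, $g$ vanishes on constant plots, so if $g_p$ is Riemannian then $V_up=0$, and we may take $k=g_p$.

**Theorem A.** *Let $G$ be a Lie groupoid that admits a 2-metric.*

1. *Pullback is a bijection $\pi^*:\mathrm{Sub}(X)\to \mathrm{Tr}(G)$. In particular, every Riemannian metric on the stack induces a unique submersive metric on $X$, and is determined by it.*
2. *Suppose that $G$ is proper, or regular, or the action groupoid of an isometric Lie group action on a connected Riemannian manifold. Then $\mathrm{Met}(G)=\mathrm{Tr}(G)$, so that*
$$\pi^*:\mathrm{Sub}(X)\xrightarrow{\ \cong\ }\mathrm{Met}(G).$$
3. *If $G$ is regular, then $\mathrm{Sub}(X)=\mathrm{Def}(X)$. Otherwise no element of $\mathrm{Sub}(X)$ is smooth.*

Proper groupoids and isometric actions always admit 2-metrics [HF18]. The étale proper case of Theorem A is the main theorem of [M26]. Theorem A also shows that a diffeomorphism between the orbit spaces of two proper groupoids induces a bijection between the metrics on their stacks, even when the stacks are not isomorphic.

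The next theorem settles the smooth problem. Call a subgroupoid $H\rightrightarrows H_0$ of the tangent groupoid $TG\rightrightarrows TM$ *horizontal* if $H\to G$ and $H_0\to M$ are smooth vector subbundles and each map $ds:H_\gamma\to (H_0)_{s(\gamma)}$ is bijective. A *transverse connection* on a regular groupoid is a horizontal subgroupoid with $TM=F\oplus H_0$. This is a transverse analogue of the multiplicative Ehresmann connections of [FM].

**Theorem B.** *Let $G$ be any Lie groupoid.*

1. *A 0-metric induces a weak Riemannian metric on $X$ if and only if $G$ is regular.*
2. *If $G$ is regular, then $\pi^*:\mathrm{Def}(X)\to\mathrm{Tr}(G)$ is a bijection. Otherwise $\mathrm{Def}(X)=\emptyset$.*
3. *Let $G$ be regular. If $G$ has a transverse connection, then $\mathrm{Met}(G)=\mathrm{Tr}(G)$. Otherwise $\mathrm{Met}(G)=\emptyset$. A transverse connection exists if $G$ is proper or has discrete isotropy groups.*

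This answers Miyamoto's question. Apart from the vacuous case $\mathrm{Met}(G)=\mathrm{Def}(X)=\emptyset$, **the conclusions of (b) and (c) both hold if and only if $G$ is regular and has a transverse connection.** In particular, they hold for all étale groupoids and all holonomy groupoids of regular foliations.

**Theorem C.** *For every Lie groupoid, $\pi^*$ is a bijection from the smooth covariant tensors on $X$ onto the smooth covariant tensors $\alpha$ on $M$ with $s^*\alpha=t^*\alpha$. In particular, it identifies the de Rham complex of $X$ with the basic complex. The latter statement also holds for the leaf space of every Stefan–Sussmann singular foliation.*

The difficulty in descent is that two lifts of a plot of $X$ need not be joined by a smooth family of arrows, even locally. We use Sard's theorem to show that they are joined to first order almost everywhere. This replaces the Baire-type arguments of [HMS, M26]. For Theorem A we must also pass from "almost everywhere" to "everywhere" for a discontinuous tensor, and rebuild a smooth 2-metric from data on $X$.

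## 2. Preliminaries

We use the following standard facts [MM, Ch. 5; HF18]. Each orbit $O$ is an injectively immersed, second countable submanifold. The set $G_O=s^{-1}(O)=t^{-1}(O)$ is an immersed Lie subgroupoid over $O$, and for $\gamma\in G_O$,
$$T_\gamma G_O=\ker d_\gamma s+\ker d_\gamma t=(d_\gamma s)^{-1}F_{s(\gamma)}=(d_\gamma t)^{-1}F_{t(\gamma)}.\tag{1}$$
So $\gamma$ defines an isomorphism $N_{s(\gamma)}\to N_{t(\gamma)}$, $[ds\,w]\mapsto[dt\,w]$. A metric is a 0-metric exactly when all these maps are isometries.

We record three elementary observations.

**(P1)** The inner product that $\eta^N$ defines on $N_x$ is dual to the restriction of $|\cdot|_\eta^2$ from $T_x^*M$ to $N_x^*$.

**(P2)** If a symmetric rough 2-tensor $\alpha$ on $M$ satisfies $s^*\alpha=t^*\alpha$, then $F_x\subset\ker\alpha_x$. To see this, evaluate both sides on a vector of $A_x$ and a vector tangent to the unit section. This applies to $\alpha=\pi^*g$, because $\pi s=\pi t$.

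**(P3)** A rough tensor $\alpha$ on $M$ has the form $\pi^*g$ if and only if $a^*\alpha=b^*\alpha$ for all plots $a,b:U\to M$ with $\pi a=\pi b$. In that case $g$ is unique, and it is smooth if and only if $\alpha$ is. Indeed, $g_p$ must locally equal $a^*\alpha$ for any local lift $a$ of $p$, and the condition says that this prescription is consistent. The same holds for any diffeological quotient of $M$.

**Lemma 2.1.**

1. *The velocities at $x$ of smooth curves in $M$ along which $\pi$ is constant are exactly the vectors of $F_x$.*
2. *If $G$ is regular, the maps $\pi|_S$ form a generating family, where $S$ ranges over the embedded open discs with $TS\oplus F|_S=TM|_S$.*

*Proof.* Choose sections $a_1,\dots,a_m$ of $A$ such that the vectors $\rho(a_i)(x)$ form a basis of $F_x$. The local flows $\phi^i$ of the fields $\rho(a_i)$ preserve orbits. Choose a disc $S\ni x$ with $T_xS\oplus F_x=T_xM$, so small that $T_yS+F_y=T_yM$ for all $y\in S$. The map
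$$\mathbb R^m\times S\ni(\tau,y)\longmapsto\phi^1_{\tau_1}\circ\dots\circ\phi^m_{\tau_m}(y)$$
is a diffeomorphism near $(0,x)$. Invert it and project to $S$. This gives a smooth map $r$ from a neighbourhood of $x$ to $S$, with $\pi r=\pi$ and $\ker d_xr=F_x$. If $G$ is regular, the sum $T_yS+F_y$ is direct for all $y\in S$, and part 2 follows.

By transversality, $S\cap O_x$ is a zero-dimensional submanifold of $O_x$, so it is countable. Let $c$ be a smooth curve with $c(0)=x$ and $\pi c$ constant. Near $0$, the curve $rc$ is continuous with values in this countable set, so it is constant. Hence $c'(0)\in F_x$. Conversely, every vector of $F_x$ is the velocity of a curve in $O_x$. ∎

**Lemma 2.2.** *Fix a generating family of $X$ and a point $x\in M$. There are a restriction $p:U\to X$ of a member of the family, a point $u\in U$, an open set $W\ni x$, and smooth maps $h:W\to U$ and $\ell:U\to M$, such that*
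$$h(x)=u,\qquad \ell(u)=x,\qquad p\circ h=\pi|_W,\qquad \pi\circ\ell=p.$$

*Proof.* Factor $\pi=ph$ near $x$ and put $u=h(x)$. Take a lift $\ell_0$ of $p$ near $u$. There is an arrow from $\ell_0(u)$ to $x$. Let $\beta$ be a local section of $s$ through this arrow, put $\ell=t\beta\ell_0$, and shrink the domains. ∎

## 3. Descent almost everywhere

Let $Z$ be any subset of a manifold $P$. Its *Zariski tangent space* at $z\in Z$ is $T_zZ=\bigcap\ker d_z\varphi$, where $\varphi$ ranges over the smooth functions that are defined near $z$ and vanish on $Z$ near $z$. The next proof uses the familiar fact that $Z$ lies locally in a submanifold of dimension $\dim T_zZ$ (compare [LSW]).

**Lemma 3.1.** *Let $P$ be a second countable, possibly non-Hausdorff manifold. Let $Z\subset P$ be any subset and let $f:P\to\mathbb R^d$ be smooth. Put*
$$\Sigma=\{z\in Z: d_zf(T_zZ)\neq\mathbb R^d\}.$$
*Then $f(\Sigma)$ has Lebesgue measure zero.*

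*Proof.* Using a countable atlas, we may assume that $P$ is open in $\mathbb R^n$. Let $Z_m=\{z\in Z:\dim T_zZ=m\}$, and take $z\in Z_m$.

There are $n-m$ functions that vanish on $Z$ near $z$ and have independent differentials at $z$. On a small open set $W\ni z$ they cut out an $m$-dimensional submanifold $S\supset Z\cap W$. For $z'\in Z_m\cap W$ we have $T_{z'}Z\subset T_{z'}S$, and equality holds by dimension. So every point of $\Sigma\cap Z_m\cap W$ is a critical point of $f|_S$. By Sard's theorem, $f(\Sigma\cap Z_m\cap W)$ is null.

Countably many such sets $W$ cover $Z_m$, and $Z=Z_0\cup\dots\cup Z_n$. ∎

**Proposition 3.2.** *Let $s,t:E\to M$ be smooth maps from a second countable, possibly non-Hausdorff manifold. Let $\alpha$ be a rough tensor on $M$ with $s^*\alpha=t^*\alpha$. If $a,b:U\to M$ are plots with $(a,b)(U)\subset(s,t)(E)$, then $a^*\alpha=b^*\alpha$ at almost every point of $U$.*

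*Proof.* The set
$$Z=\{(u,e)\in U\times E: s(e)=a(u),\ t(e)=b(u)\}$$
projects onto $U$. Differentiating its defining equations in charts of $M$ shows that every $(v,w)\in T_{(u,e)}Z$ satisfies $ds(w)=da(v)$ and $dt(w)=db(v)$.

Apply Lemma 3.1 to the projection $U\times E\to U$. For almost every $u$, there is $(u,e)\in Z$ such that $T_{(u,e)}Z\to T_uU$ is onto. Given $v_1,\dots,v_k\in T_uU$, choose $(v_i,w_i)\in T_{(u,e)}Z$. Then
$$a^*\alpha(v_1,\dots,v_k)=s^*\alpha(w_1,\dots,w_k)=t^*\alpha(w_1,\dots,w_k)=b^*\alpha(v_1,\dots,v_k).\qquad∎$$

**Proof of Theorem C.** Pullbacks from $X$ satisfy $s^*\alpha=t^*\alpha$, because $\pi s=\pi t$. Conversely, let $\alpha$ be smooth with $s^*\alpha=t^*\alpha$, and let $\pi a=\pi b$. Proposition 3.2, with $E=G$, gives $a^*\alpha=b^*\alpha$ almost everywhere. By continuity this holds everywhere, and (P3) applies. The correspondence preserves alternating tensors and commutes with $d$.

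Now consider a singular foliation. This is a partition of $M$ into connected immersed leaves such that every vector tangent to a leaf extends to a vector field tangent to all leaves. A form $\alpha$ is basic if $\iota_Y\alpha=0=\mathcal L_Y\alpha$ for all such fields $Y$. It suffices to consider compactly supported $Y$. If $\phi:\mathbb R\times M\to M$ is the flow of such a field, the two equations are equivalent to $\phi^*\alpha=\mathrm{pr}_M^*\alpha$. Since $\phi$ preserves leaves, pullbacks from the leaf space are basic.

Choose countably many such fields $Y_j$ that span the tangent space to the leaf at every point. This is possible by the Lindelöf property of each subset on which the leaf dimension is constant. The orbits of the group generated by their flows $\phi^j$ are open in the leaves, so they equal the leaves.

Let $E$ be the disjoint union of the manifolds $\mathbb R^m\times M$ over all finite words $(j_1,\dots,j_m)$. Put
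$$s(\tau,x)=x,\qquad t(\tau,x)=\phi^{j_1}_{\tau_1}\circ\dots\circ\phi^{j_m}_{\tau_m}(x).$$
Then $(s,t)(E)$ is the leaf equivalence relation. Basic forms satisfy $s^*\alpha=t^*\alpha$, by induction on $m$. Proposition 3.2, continuity and (P3) finish the proof as before. ∎

## 4. Smooth metrics

**Proof of Theorem B(1).** We have $\eta^N(v,w)=\eta(P_xv,w)$, where $P_x$ is the orthogonal projection onto $F_x^\perp$. If $\eta^N$ is continuous, then so is $\operatorname{tr}P_x=\dim N_x$, and $G$ is regular. This recovers Miyamoto's result (a).

If $G$ is regular, then $\eta^N$ is smooth. By Theorem C it equals $\pi^*g$ for a smooth tensor $g$. This tensor is symmetric and nonnegative, since each $g_p$ is locally a pullback of $\eta^N$. ∎

**Proof of Theorem B(2).** Let $g\in\mathrm{Def}(X)$ and $x\in M$. Apply Lemma 2.2 to a generating family on which $g$ is Riemannian. Near $u$ we have $ph\ell=p$, so $(h\ell)^*g_p=g_p$. Therefore $d_u(h\ell)$ is invertible, and $h$ is a submersion near $x$.

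The kernel of $\pi^*g=h^*g_p$ is $\ker dh$, and it contains $F$ by (P2). On the other hand, near $x$ each vector of $\ker dh$ is the velocity of a curve in a fibre of $h$, along which $\pi$ is constant. So $\ker dh\subset F$ by Lemma 2.1. Hence $F=\ker dh$ has constant rank near $x$.

Thus $G$ is regular and $\ker\pi^*g=F$. Choose a complement to $F$, and extend a fibre metric on $F$ by zero on that complement. Adding this tensor to $\pi^*g$ gives a Riemannian metric $\eta$ with $\eta^N=\pi^*g$. It is a 0-metric because $\pi s=\pi t$.

So $\pi^*$ maps $\mathrm{Def}(X)$ into $\mathrm{Tr}(G)$, and it is injective by (P3). For regular $G$ it is surjective, because the weak metric induced by a 0-metric is Riemannian on each disc of Lemma 2.1(2). ∎

## 5. Singular metrics

Throughout this section $G$ admits a 2-metric.

### 5.1. From the groupoid to the orbit space

Let $\eta$ be any 0-metric, not necessarily related to that 2-metric. Write $\|v\|_N=\eta^N(v,v)^{1/2}$. The next proof is a local form of the linearization argument of [HF18].

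**Lemma 5.1.** *Near each $x\in M$ there is a smooth function $f$ such that $d_yf\in N_y^*$ for all $y$, $d_xf=0$, and $\operatorname{Hess}_xf=\eta^N_x$.*

*Proof.* Give $G$ and $M$ the auxiliary metrics induced by a 2-metric. Let $O=O_x$, and let $\nu O$ and $\nu G_O$ be the orthogonal normal bundles for these metrics.

The normal exponential map of $O$ is a diffeomorphism from a neighbourhood $\Omega_0$ of $0_x$ in $\nu O$ onto a neighbourhood of $x$. Similarly, that of $G_O$ is a diffeomorphism from a neighbourhood $\Omega_1$ of $0_{1_x}$ in $\nu G_O$ onto a neighbourhood of the unit $1_x$. Here geodesics of $G$ are taken inside a Hausdorff neighbourhood of $1_x$.

By (1), the vectors of $\nu G_O$ are horizontal for both Riemannian submersions $s$ and $t$, and $ds,dt$ map $\nu G_O$ into $\nu O$. Shrink $\Omega_1$ so that both maps send it into $\Omega_0$. A geodesic that starts horizontally projects to a geodesic, so
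$$s(\exp w)=\exp(ds\,w),\qquad t(\exp w)=\exp(dt\,w)\qquad(w\in\Omega_1).$$

Define $f(\exp v)=\tfrac12\eta^N(v,v)$ for $v\in\Omega_0$. This function is smooth, because $\eta^N$ is smooth along the single orbit $O$. The differential of $\exp$ at $0_x$ is the natural identification $F_x\oplus\nu_xO=T_xM$. Hence $d_xf=0$ and $\operatorname{Hess}_xf=\eta_x^N$.

Since $s^*\eta^N=t^*\eta^N$, we have $f\circ s=f\circ t$ on $\exp\Omega_1$. For $y$ near $x$, differentiating this identity at $1_y$ along $A_y$ gives $d_yf\circ\rho=0$. ∎

For 0-metrics induced by 2-metrics, the following lemma is due to del Hoyo and de Melo [HM19, §3.2]. We need it for all 0-metrics on $G$.

**Lemma 5.2.** *For every smooth curve $c$ in $M$, the function $\tau\mapsto\|c'(\tau)\|_N$ is continuous.*

*Proof.* We prove continuity at $0$. Put $x=c(0)$ and $v=c'(0)$. Choose a section $a$ of $A$ with $\|v\|_N=|v-\rho(a)(x)|_\eta$. Then
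$$\|c'(\tau)\|_N\le|c'(\tau)-\rho(a)(c(\tau))|_\eta\longrightarrow\|v\|_N .$$

For the lower bound we may assume $\|v\|_N>0$. Take $f$ from Lemma 5.1. The covectors $\xi_\tau=\tau^{-1}d_{c(\tau)}f$ lie in $N^*_{c(\tau)}$. As $\tau\to0$ they converge in $T^*M$ to $\xi=\eta^N(v,\cdot)$, which satisfies $|\xi|_\eta=\|v\|_N$ and $\xi(v)=\|v\|_N^2$. Hence
$$\|c'(\tau)\|_N\ge\frac{\xi_\tau(c'(\tau))}{|\xi_\tau|_\eta}\longrightarrow\|v\|_N.\qquad∎$$

**Proposition 5.3.** *There is a unique rough tensor $g$ on $X$ with $\pi^*g=\eta^N$. It is a submersive metric.*

*Proof.* Let $a,b:U\to M$ be plots with $\pi a=\pi b$, and let $v\in T_uU$. Apply Proposition 3.2 to the curves $a(u+\tau v)$ and $b(u+\tau v)$. Their normal speeds agree for almost every small $\tau$. By Lemma 5.2 they agree at $\tau=0$, that is, $\|da(v)\|_N=\|db(v)\|_N$.

By polarization $a^*\eta^N=b^*\eta^N$, and (P3) gives existence and uniqueness of $g$. The restrictions of $\pi$ to coordinate domains form a generating family. By Lemma 2.1(1), their vertical spaces are the spaces $F_x$. So $g$ is submersive, with $k=\eta$. ∎

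### 5.2. From the orbit space to the groupoid

**Proposition 5.4.** *If $g\in\mathrm{Sub}(X)$, then $\pi^*g\in\mathrm{Tr}(G)$.*

*Proof.* Put $\alpha=\pi^*g$. Then $s^*\alpha=t^*\alpha$, and by (P2) each $\alpha_y$ defines a form on $N_y$. We must find a smooth Riemannian metric $\eta$ with $\eta^N=\alpha$.

Fix $x\in M$. Apply Lemma 2.2 to a generating family as in the definition of a submersive metric. Let $k$ be the corresponding Riemannian metric on $U$.

*Step 1: $\ell$ is transverse to $O_x$ at $u$.* Choose any 0-metric $\eta_0$. Since $\pi\ell h=\pi$, Proposition 5.3 gives $(\ell h)^*\eta_0^N=\eta_0^N$. At $x$ this form has rank $\dim N_x$. So $d_x(\ell h)$, followed by the projection to $N_x$, is onto. Therefore
$$d\ell(T_uU)+F_x=T_xM.\tag{2}$$

*Step 2: a smooth family of linear maps.* Consider
$$\{(w,\gamma)\in U\times G:\ell(w)=s(\gamma)\}\longrightarrow M,\qquad(w,\gamma)\mapsto t(\gamma).$$
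By (2), this map is a submersion at $(u,1_x)$. Let $y\mapsto(w(y),\gamma(y))$ be a local section through that point. Near $1_x$, choose a smooth family of linear right inverses $\sigma_\gamma:T_{s(\gamma)}M\to T_\gamma G$ of $ds$. For $y$ near $x$, put
$$B_y=dt\circ\sigma_{\gamma(y)}\circ d_{w(y)}\ell:\ T_{w(y)}U\to T_yM.$$
From $t^*\alpha=s^*\alpha$ and $\ell^*\alpha=g_p$ we get
$$\alpha(B_yv,B_yv')=g_p(v,v').\tag{3}$$
Moreover $B_x\equiv d_u\ell$ modulo $F_x$. So the smooth bundle map $(v,a)\mapsto B_yv+\rho(a)$ is onto at $y=x$, and hence for all $y$ near $x$.

*Step 3: the local metric.* Let $V=V_{w(y)}p$. Lemma 2.1(1) gives $d\ell(V)\subset F$, and then (1) gives $B_y(V)\subset F_y$. Conversely, if $B_yv\in F_y$, then $g_p(v,v)=0$ by (3), so $v\in V$. Thus $B_y$ induces an isomorphism $T_{w(y)}U/V\to N_y$.

By (3), this isomorphism carries the quotient inner product of $k$ to $\alpha_y$. So $\alpha_y$ is an inner product on $N_y$, and its dual norm is $\xi\mapsto|B_y^*\xi|_k$ for $\xi\in N_y^*$. Define
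$$Q_y(\xi)=|B_y^*\xi|_k^2+|\rho^*\xi|^2\qquad(\xi\in T_y^*M),$$
using any fibre metric on $A$. This quadratic form is smooth, and it is positive definite by Step 2. Its restriction to each $N_y^*$ is dual to $\alpha_y$.

*Step 4: gluing.* These properties are preserved when the local forms $Q$ are combined by a partition of unity on $M$. Let $\eta$ be the Riemannian metric dual to the resulting form. By (P1), $\eta^N=\alpha$. ∎

**Proof of Theorem A(1) and A(3).** Part 1 follows from Propositions 5.3 and 5.4.

If $G$ is regular, then $\pi^*$ maps both $\mathrm{Sub}(X)$ and its subset $\mathrm{Def}(X)$ bijectively onto $\mathrm{Tr}(G)$, so the two sets coincide. If $G$ is not regular, every element of $\mathrm{Tr}(G)$ is discontinuous, by the proof of Theorem B(1). ∎

## 6. Constructing 2-metrics

View $G^{(n)}$ as the manifold of arrays $z=(z_{ij})_{0\le i,j\le n}$ of arrows with $z_{ij}z_{jk}=z_{ik}$. Write $x_i=x_i(z)$ for the vertices, so that $z_{ij}$ goes from $x_j$ to $x_i$. Thus $G^{(0)}=M$ and $G^{(1)}=G$.

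Each injection $\theta:\{0,\dots,m\}\to\{0,\dots,n\}$ gives a surjective submersion
$$\hat\theta:G^{(n)}\to G^{(m)},\qquad \hat\theta(z)=(z_{\theta(i)\theta(j)}).$$
These maps are the composites of face maps and permutations.

As in [HF18], we work on cotangent bundles. A *compatible family* consists of smooth, nonnegative, fibrewise quadratic forms $C^n$ on $T^*G^{(n)}$, for $n=0,1,2$, such that
$$C^n\circ(d\hat\theta)^*=C^m\quad\text{for all }\theta.$$
If all $C^n$ are positive definite, this says that every $\hat\theta$ is a Riemannian submersion for the dual metrics. In that case the dual of $C^2$ is a 2-metric, and it induces the dual of $C^0$.

The next lemma shows that definiteness is needed only on conormal covectors.

**Lemma 6.1.** *Let $\eta$ be a 0-metric. Suppose there is a compatible family with $C^0(\xi)=|\xi|_\eta^2$ for all $x\in M$ and $\xi\in N_x^*$. Then $\eta^N\in\mathrm{Met}(G)$.*

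*Proof.* An arrow $\gamma$ with source $x_i$ moves the $i$-th vertex of $z$. Explicitly, it sends $z$ to $(\gamma_jz_{jk}\gamma_k^{-1})_{jk}$, where $\gamma_i=\gamma$ and the other $\gamma_j$ are units. Differentiating at $\gamma=1_{x_i}$ gives a linear map $\rho_i:A_{x_i}\to T_zG^{(n)}$, which is smooth in $z$.

We have $d\hat\theta\circ\rho_{\theta(j)}=\rho_j$, and $d\hat\theta\circ\rho_i=0$ if $i$ is not in the image of $\theta$. So, for a fixed fibre metric on $A$, the forms
$$D^n(\xi)=\sum_{i=0}^n|\rho_i^*\xi|^2$$
are a compatible family, with $D^0(\xi)=|\rho^*\xi|^2$.

We claim that $C^n+D^n$ is positive definite. Suppose it vanishes on $\xi$. In the coordinates $(z_{10},\dots,z_{n0})$, a fibre of the vertex map $x_0$ is a product of $n$ source fibres, and the images of $\rho_1,\dots,\rho_n$ span its tangent space. Hence $\xi=(dx_0)^*\zeta$ for some covector $\zeta$. Compatibility gives $D^0(\zeta)=C^0(\zeta)=0$. The first equation says that $\zeta$ is conormal, and the second then gives $\zeta=0$.

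Thus $C+D$ defines a 2-metric. On conormal covectors, $C^0+D^0=|\cdot|^2_\eta$. By (P1), the induced 0-metric has transverse part $\eta^N$. ∎

### 6.1. Proper groupoids

The following averaging is a variant of the gauge trick of [HF18] that keeps the transverse metric fixed.

**Proposition 6.2.** *If $G$ is proper, then $\mathrm{Met}(G)=\mathrm{Tr}(G)$.*

*Proof.* A proper groupoid has a normalized Haar system [C; HF18]. This is a smooth family of nonnegative densities $\mu^x$ on the fibres $t^{-1}(x)$, each of total mass one, which is invariant under left translations and on whose support $t$ is proper. Since $G$ is Hausdorff, there is also a global smooth family of linear right inverses $\sigma_\gamma:T_{s(\gamma)}M\to T_\gamma G$ of $ds$.

For $z\in G^{(n)}$, let $\Gamma_z$ be the set of tuples $\gamma=(\gamma_0,\dots,\gamma_n)$ of arrows with a common source such that $z_{ij}=\gamma_i\gamma_j^{-1}$. Each component $\gamma_i$ identifies $\Gamma_z$ with $t^{-1}(x_i)$. Since $\gamma_i=z_{ij}\gamma_j$, left invariance shows that all the $\mu^{x_i}$ give the same probability measure $\mu_z$ on $\Gamma_z$.

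For $\gamma\in\Gamma_z$ with source $y$, define a linear map
$$L_\gamma:T_yM\to T_zG^{(n)},\qquad L_\gamma v=\big((\sigma_{\gamma_i}v)\cdot(\sigma_{\gamma_j}v)^{-1}\big)_{ij},$$
with products and inverses taken in $TG$. Given a 0-metric $\eta$, put
$$C^n(\xi)=\int_{\Gamma_z}|L_\gamma^*\xi|_\eta^2\,d\mu_z(\gamma)\qquad(\xi\in T_z^*G^{(n)}).$$
This is smooth, since it is a properly supported fibre integral of a smooth integrand.

The map $\gamma\mapsto\gamma_\theta=(\gamma_{\theta(i)})_i$ is a measure-preserving bijection $\Gamma_z\to\Gamma_{\hat\theta(z)}$, and $d\hat\theta\circ L_\gamma=L_{\gamma_\theta}$. So the family is compatible.

For $n=0$ we have $L_\gamma=dt\circ\sigma_\gamma$, which induces the isometry $N_y\to N_{t(\gamma)}$ defined by $\gamma$. So for conormal $\xi$ the integrand is constant and equal to $|\xi|_\eta^2$. Lemma 6.1 applies. ∎

### 6.2. Regular groupoids and isometric actions

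**Lemma 6.3.** *Let $H\rightrightarrows H_0$ be a horizontal subgroupoid. Let $b$ be a fibre metric on $H_0$ with $|ds\,w|_b=|dt\,w|_b$ for all $w\in H$. Then there is a compatible family with $C^0(\xi)=\big|\,\xi|_{H_0}\big|_b^2$.*

*Proof.* Let $H^{(n)}_z\subset T_zG^{(n)}$ consist of the arrays $(w_{jk})$ with all entries in $H$. Each $dx_i:H_z^{(n)}\to(H_0)_{x_i}$ is bijective. Indeed, in a preimage of $v$, the entry $w_{ji}$ must be the unique vector of $H_{z_{ji}}$ with source $v$, and then $w_{jk}=w_{ji}w_{ki}^{-1}$. These formulas also show that $H^{(n)}$ is a smooth subbundle.

Pull $b$ back to $H^{(n)}$ along $dx_i$. By hypothesis the result does not depend on $i$. Hence every $d\hat\theta$ restricts to a bijective isometry $H^{(n)}_z\to H^{(m)}_{\hat\theta(z)}$. Take $C^n(\xi)=\big|\,\xi|_{H^{(n)}}\big|^2$. ∎

**Proof of Theorem B(3).** Suppose $G$ has a transverse connection, and let $\eta$ be a 0-metric. Apply Lemma 6.3 with $b=\eta^N|_{H_0}$. The projection $H_0\to N$ is a bijective isometry, so $C^0=|\cdot|_\eta^2$ on $N^*$. Lemma 6.1 gives $\eta^N\in\mathrm{Met}(G)$.

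Conversely, suppose $G$ has a 2-metric, so that all the maps $\hat\theta$ are Riemannian submersions. We construct a transverse connection. By (1), the subspace $(dx_i)^*N_{x_i}^*\subset T_z^*G^{(n)}$ does not depend on $i$. Let $H_z^n\subset T_zG^{(n)}$ be its image under the metric isomorphism $\sharp$. Since $G$ is regular, $H^n$ is a smooth subbundle, and $H^0=F^\perp$.

Any Riemannian submersion $\phi$ satisfies $d\phi\big((d\phi^*\zeta)^\sharp\big)=\zeta^\sharp$. Hence every $d\hat\theta$ maps $H_z^n$ isomorphically onto $H^m_{\hat\theta(z)}$. In particular, $H^1$ is closed under inversion, and $ds,dt:H^1\to H^0$ are fibrewise isomorphisms.

Let $w\in H^1_\gamma$ and $w'\in H^1_{\gamma'}$ be composable. There is a unique vector of $H^2_{(\gamma,\gamma')}$ whose middle vertex is $ds\,w=dt\,w'$. Its two projections lie in $H^1$, so they equal $w$ and $w'$ by the injectivity of $ds$ and $dt$ on the fibres of $H^1$. Its third face $w\cdot w'$ therefore lies in $H^1$. The units $w^{-1}\cdot w$ then lie in $H^1$ as well. So $H^1\rightrightarrows H^0$ is a transverse connection.

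This applies to regular proper groupoids, since they admit 2-metrics [HF18, Theorem 1].

Finally, suppose the isotropy groups are discrete. Then $dt:\ker d_\gamma s\to F_{t(\gamma)}$ is bijective. Choose any complement $H_0$ to $F$. Each $v\in (H_0)_{s(\gamma)}$ has exactly one lift $w\in T_\gamma G$ under $ds$ with $dt\,w\in H_0$. So $H=ds^{-1}(H_0)\cap dt^{-1}(H_0)$ is a transverse connection. ∎

**Proof of Theorem A(2).** The proper case is Proposition 6.2. The regular case follows from Theorem B(3), because $\mathrm{Met}(G)\ne\emptyset$.

Let $G=K\ltimes M$, where $K$ acts isometrically on a connected Riemannian manifold. Let $\eta$ be any 0-metric. The closure $L$ of the image of $K$ in the isometry group is a Lie group acting smoothly and properly on $M$.

The image of $\operatorname{Lie}(K)$ in $\operatorname{Lie}(L)$ is invariant under $\operatorname{Ad}K$, and hence under $\operatorname{Ad}L$ by continuity. So $L$ preserves $F$ and $N^*$. For $\xi\in N_x^*$, the equality $|l^*\xi|_\eta=|\xi|_\eta$ holds for $l$ in the image of $K$, because $\eta$ is a 0-metric. By continuity it holds for all $l\in L$.

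Choose a left Haar measure on $L$ and a smooth cutoff function $\chi\ge0$ for the proper action, normalized by $\int_L\chi(l^{-1}x)\,dl=1$. Define a Riemannian metric $b$ by
$$|\xi|_b^2=\int_L\chi(l^{-1}x)\,|l^*\xi|^2_\eta\,dl\qquad(\xi\in T_x^*M).$$
It is $L$-invariant, and $|\xi|_b=|\xi|_\eta$ for conormal $\xi$. Apply Lemma 6.3 with $H=0_K\times TM\subset T(K\times M)$ and $H_0=TM$, and then apply Lemma 6.1. ∎

## 7. Examples and scope

**A non-regular stack.** Let $SO(2)$ act on the Euclidean plane. Then $\eta^N=dr^2$ away from the origin, and $\eta^N=dx^2+dy^2$ at the origin. By Theorem B, the quotient has no definite weak Riemannian metric at all. By Theorem A, the tensor $\eta^N$ nevertheless descends to a function on $T_2X$, and the submersive metrics on $X$ are exactly the metrics on the stack. This does not conflict with the obstruction proved in [M26, §4.1], which assumes that the descended function is smooth.

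**The 2-metric hypothesis in Theorem A cannot be dropped.** As in an example of [HF18], let $\mathbb R$ act on $\mathbb R$ by the flow of $\frac{x^2}{1+x^2}\partial_x$. The flow has derivative $1$ at its fixed point, so $\eta=dx^2$ is a 0-metric. The tensor $\eta^N$ equals $dx^2$ at $0$ and vanishes elsewhere. We have $\pi(2x)=\pi(x)$, but $x\mapsto2x$ does not preserve $\eta^N$. So $\eta^N$ does not descend, even as a rough tensor.

**Both cases of Theorem B(3) occur.** Consider the standard bundle of Lie groups over $\mathbb R$ whose fibre at $\tau$ is $\mathbb R^2$ with product
$$(a,b)(a',b')=(a+a',\,b+e^{\tau a}b').$$
It is regular, and $X=\mathbb R$. A transverse connection would lift $\partial_\tau$ to a multiplicative vector field. Its flow would give local isomorphisms from the abelian fibre at $0$ to the nearby non-abelian fibres, which is impossible. So $\mathrm{Met}(G)=\emptyset$, although $\mathrm{Def}(X)\neq\emptyset$.

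**Second countability of $G$ is needed.** Let the discrete group $\mathbb R^\delta$ act on $\mathbb R$ by translations, as in [L26]. The quotient is a point, so the invariant metric $dx^2$ does not descend. Proper groupoids over a second countable base are automatically second countable, so this convention excludes nothing covered by (b) and (c).

**A remaining question.** Theorem A(1) determines $\mathrm{Sub}(X)$ for every groupoid that admits a 2-metric. Outside the three classes of Theorem A(2), we do not know whether $\mathrm{Met}(G)=\mathrm{Tr}(G)$ holds for all such groupoids.
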